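# The exact minimax risk for isotonic piecewise constant signals, and oracle inequalities with leading constant one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Han and Zhang showed that the minimax risk for nondecreasing signals of length $n$ with $k\ge2$ pieces is of order $\sigma^2k\log\log(16n/k)$. We prove that it equals $(2+o(1))\sigma^2(k-1)\log\log(n/k)$, uniformly as $n/k\to\infty$. One estimator attains this value for all $k$, through an oracle inequality with leading constant one that holds for arbitrary signals. We also settle the two open problems in their paper. Their penalized least squares estimator has leading constant one, and a modification keeps this property when the variance is unknown.

## 1. Results

We observe $X=f+Z\in\mathbb R^n$. Let $\mathcal M$ be the cone of nondecreasing vectors and $\Pi$ the Euclidean projection onto it. A *knot* of a vector $\theta$ is an index $a$ with $\theta_a\ne\theta_{a+1}$, and $k(\theta)$ is the number of constant pieces. Put
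$$\mathcal M_k=\{\theta\in\mathcal M:k(\theta)\le k\},\qquad d_k=\min_{\theta\in\mathcal M_k}\|\theta-f\|,\qquad \ell_k=\log\log(16n/k)>1 .$$
Let $p(1)=1$ and $p(k)=k\ell_k$ for $2\le k\le n$. The penalized least squares estimator is
$$\hat\theta_\tau\in\arg\min_{\vartheta\in\mathcal M}\ \|X-\vartheta\|^2+\tau\,p(k(\vartheta)).$$
For $Z\sim\mathcal N(0,\sigma^2I)$, let $\mathfrak R(n,k)=\inf_{\hat f}\sup_{f\in\mathcal M_k}\mathbb E\|\hat f-f\|^2$.

### Previous results

- Gao, Han and Zhang [GHZ] proved $\mathfrak R(n,k)\asymp\sigma^2p(k)$, with unspecified constants. For $\tau$ a large multiple of $\sigma^2$, they proved
$$\mathbb E\|\hat\theta_\tau-f\|^2\le C\min_k\{d_k^2+\sigma^2p(k)\}.\tag{1}$$
Their noise has bounded $2+\epsilon$ moments, or is i.i.d. in $L^2\log L$.
- Shen, Han and Han [SHH] obtained the bound $(1+\delta)d_k^2+C_\delta\sigma^2k\ell_k$ for least squares over $\mathcal M_k$ with Gaussian noise, and extended the rate to splines.
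- Leading constant one was known with the larger remainder $k\log(en/k)$, by Bellec and Tsybakov [BT] and Bellec [B].

Section 3 of [GHZ] poses two problems. The first is whether the constant before $d_k^2$ in (1) can be one. The authors suggest, on the basis of a counterexample in [RT], that this may be impossible for $\hat\theta_\tau$. The second is whether (1) can be achieved for arbitrary $f$ when the order of the variance is unknown.

### New results

**Theorem 1 (exact constant).** *Let $Z\sim\mathcal N(0,\sigma^2I)$ with $\sigma$ known. There are absolute constants $C_0,C_1$ such that the following hold.*

*(a) An explicit estimator $\hat f$ satisfies, for every $n$ and every $f\in\mathbb R^n$,*
$$\mathbb E\|\hat f-f\|^2\le\min_{1\le k\le n}\Big\{d_k^2+\sigma^2(k-1)\big(2\ell_k+C_0\ell_k^{2/3}\big)\Big\}+4\sigma^2 .$$

*(b) For all $2\le k\le n$,*
$$\mathfrak R(n,k)\ge\sigma^2(k-1)\Big(2\ell_k-C_1\sqrt{\ell_k\log(2\ell_k)}\Big).$$

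Consequently, uniformly in $2\le k\le n$,
$$\boxed{\ \mathfrak R(n,k)=2\sigma^2(k-1)\log\log(16n/k)\,\big(1+O(\ell_k^{-1/3})\big).\ }$$
The minimax regret $\inf_{\hat f}\sup_{f\in\mathbb R^n}\{\mathbb E\|\hat f-f\|^2-d_k^2\}$ obeys the same formula, since it lies between the bounds in (a) and (b).

The next two theorems allow heavy tails. For a constant $\kappa\ge1$, assume:

**(N)** The $Z_i$ are independent and centered, $\mathbb EZ_i^2\le\sigma^2$, and $\sum_{r\ge0}t_r\le\kappa\sigma^2$, where $t_r=\max_i\mathbb E[Z_i^2\mathbf 1\{Z_i^2>2^r\sigma^2\}]$.

Each moment condition of [GHZ] implies (N), after multiplying $\sigma$ by a constant.

**Theorem 2 (penalized least squares has leading constant one).** *Under (N) there is $C_\kappa$, depending only on $\kappa$, such that for all $\tau\ge C_\kappa\sigma^2$ and $f\in\mathbb R^n$,*
$$\mathbb E\|\hat\theta_\tau-f\|^2\le\min_k\{d_k^2+2\tau p(k)\}.$$

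**Theorem 3 (unknown variance).** *Assume (N), and that $\sigma^2$ is the true order of the variance: $\mathbb E\|Z\|^2\ge n\sigma^2/\kappa$. Define*
$$\hat\tau=\frac An\|X-\Pi X\|^2,\qquad \tilde\theta=X-\frac{\|X-\Pi X\|^2}{\|X-\hat\theta_{\hat\tau}\|^2}\,(X-\hat\theta_{\hat\tau}),$$
*with $\tilde\theta=X$ if the denominator vanishes. If $A$ exceeds a constant depending only on $\kappa$, then for all $f\in\mathbb R^n$,*
$$\mathbb E\|\tilde\theta-f\|^2\le\min_k\{d_k^2+A^{3/2}\sigma^2p(k)\}.$$

Theorem 3 answers both problems at once. For Gaussian noise, $A$ is an absolute constant. We claim the exact constant $2$ only in the setting of Theorem 1.

**Conventions.** By scaling, $\sigma=1$ throughout. The letter $C$ denotes absolute constants in Sections 2–4, and constants depending only on $\kappa$ in Sections 5–6. Write $g=\Pi f$. We often use the projection inequality
$$\|\vartheta-f\|^2\ge\|\vartheta-g\|^2+\|g-f\|^2\qquad(\vartheta\in\mathcal M).\tag{2}$$
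For a nondecreasing penalty $P$, the minimum of $\|\vartheta-f\|^2+P(k(\vartheta))$ over $\mathcal M$ is attained and equals $\min_k\{d_k^2+P(k)\}$. Each upper bound compares the estimator with such a minimizer and exploits its minimality.

## 2. Geometry around a step function

Fix a deterministic $\theta\in\mathcal M$ with pieces $I_1,\dots,I_k$. We use a dyadic decomposition in the spirit of [GHZ, SHH].

An *atom* is a vector $+\mathbf 1_I$ with $I$ a nonempty final segment of some $I_j$, or $-\mathbf 1_I$ with $I$ a nonempty initial segment of some $I_j$. Its *rank* is $\lfloor\log_2|I|\rfloor$. Each atom $\pm\mathbf 1_{I_j}$ forms a *class* by itself. The other atoms are grouped into classes by piece, sign and rank. By concavity, the number $N$ of classes satisfies
$$N\le\sum_j2\log_2(4|I_j|)\le3k\log(16n/k)=3ke^{\ell_k}.\tag{3}$$

For a class $c$ of rank $r_c$ and $z\in\mathbb R^n$, put
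$$\xi_c(z)=2^{-r_c/2}\max_{u\in c}|\langle z,u\rangle|,\qquad \Sigma(z)=\sum_c\xi_c(z)^2.$$
If $z$ has independent centered entries of variance at most $s^2$, Doob's inequality gives
$$\mathbb E\,\xi_c(z)^2\le8s^2.\tag{4}$$

**Lemma 1.** *Let $\vartheta\in\mathcal M$ and $v=\vartheta-\theta$. There is a set $\mathcal C$ of at most $k+k(\vartheta)-1$ classes such that $\langle z,v\rangle^2\le\|v\|^2\sum_{c\in\mathcal C}\xi_c(z)^2$ for all $z$.*

*Proof.* The vector $v$ is nondecreasing on each $I_j$. Decomposing its positive and negative parts on each $I_j$ into level sets gives
$$v=\sum_u\beta_uu,\qquad\beta_u>0.\tag{5}$$
The number of atoms used is at most the number of pieces in the common refinement of $\theta$ and $\vartheta$, hence at most $k+k(\vartheta)-1$. Atoms of opposite signs in (5) have disjoint supports. So all inner products between atoms in (5) are nonnegative.

Let $\mathcal C$ be the set of classes used, and let $\beta_c=\sum_{u\in c}\beta_u$. Then $\|v\|^2\ge\sum_c\beta_c^22^{r_c}$ and $|\langle z,v\rangle|\le\sum_c\beta_c2^{r_c/2}\xi_c(z)$. Apply Cauchy–Schwarz. ∎

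Call $\theta$ **$\lambda$-stable** if
$$\|\theta-f\|^2\le\|\vartheta-f\|^2+\lambda\,(k(\vartheta)-k)_+\quad\text{for all }\vartheta\in\mathcal M.$$
Suppose $\theta$ is $\lambda$-stable, and $\theta+v\in\mathcal M$ has at most $m$ knots that are not knots of $\theta$. Testing the midpoint $\theta+v/2$ gives
$$2\langle f-\theta,v\rangle\le\tfrac12\|v\|^2+2\lambda m.\tag{6}$$

**Lemma 2.** *If $\theta$ is $\lambda$-stable, then $\|g-\theta\|^2\le2\lambda N$.*

*Proof.* We use Maurey's sampling device. Write $v=g-\theta$ as in (5). In each class used, draw one atom $u_c$ with probabilities $\beta_u/\beta_c$, and put $v'=\sum_c\beta_cu_c$. Then $\mathbb Ev'=v$.

Replacing two atoms of (5) by other atoms of (5) from the same classes changes their inner product by a factor of at most $2$. Hence $\|v'\|^2\le2\|v\|^2$.

On each $I_j$, the vector $v'$ is nondecreasing and has the same first and last entries as $v$. So $\theta+v'\in\mathcal M$, and it has at most $N$ new knots. Apply (6) to $v'$ and take expectations to get $2\langle f-\theta,v\rangle\le\|v\|^2+2\lambda N$. Finally, $\langle f-\theta,v\rangle\ge\|v\|^2$ because $g=\Pi f$. ∎

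## 3. Proof of Theorem 1(a)

We spend a small fraction of the information on a pilot isotonic fit, which has roughly $k\log(n/k)$ knots. We then aggregate over subsets of these knots. The cost is twice the logarithm of the number of $(k-1)$-subsets, which is about $2(k-1)\ell_k$. Searching among isotonic knots is suggested by the algorithm in [GHZ].

### 3.1 The pilot fit

In this subsection, $\theta$ is $\lambda$-stable with $k$ pieces, and $\lambda,s\ge1$. Let $U=f+s\zeta$ with $\zeta\sim\mathcal N(0,I)$. Let $K$ be the knot set of $\Pi U$, and let $m=|K|+1$.

**Lemma 3 (rounding to the pilot knots).** *There are a random vector $\theta'$ with at most $k-1$ knots, all in $K$, and a random variable $H\ge0$ such that*
$$\|\theta'-f\|^2\le\|\theta-f\|^2+H,\qquad\mathbb EH\le32(k-1)(s^2+s\sqrt\lambda).$$

*Proof.* Let $\theta$ have levels $\mu_1<\dots<\mu_k$ and knots $a_1<\dots<a_{k-1}$. Put $\delta_j=\mu_{j+1}-\mu_j$ and $c_j=(\mu_j+\mu_{j+1})/2$. Define
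$$b_j=\#\{i:(\Pi U)_i\le c_j\}\in K\cup\{0,n\},\qquad\theta'=\mu_1\mathbf 1+\sum_j\delta_j\mathbf 1_{(b_j,n]}.$$
The $b_j$ are nondecreasing in $j$, and $(\mu_j-f_i)^2-(\mu_{j+1}-f_i)^2=2\delta_j(f_i-c_j)$. Telescoping gives
$$\|\theta'-f\|^2-\|\theta-f\|^2=\sum_jD_j(b_j),\qquad D_j(b)=2\delta_j\Big[\sum_{i\le b}(f_i-c_j)-\sum_{i\le a_j}(f_i-c_j)\Big].$$

For $0\le b\le n$, let $v=\delta_j(\mathbf 1_{(b,n]}-\mathbf 1_{(a_j,n]})$. Then $\theta+v\in\mathcal M$ has at most one new knot. We have $\theta_i\ge c_j+\delta_j/2$ for $i>a_j$, and $\theta_i\le c_j-\delta_j/2$ for $i\le a_j$. Therefore $2\langle f-\theta,v\rangle\ge-D_j(b)+\delta_j^2|b-a_j|$. By (6),
$$D_j(b)\ge\tfrac12\delta_j^2|b-a_j|-2\lambda.\tag{7}$$

The partial sums of $U$ dominate those of $\Pi U$, with equality on $K\cup\{0,n\}$. Hence $b_j$ minimizes $b\mapsto\sum_{i\le b}(U_i-c_j)$. It follows that $D_j(b_j)\le w_j(b_j)$, where
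$$w_j(b)=-2\delta_js\Big[\sum_{i\le b}\zeta_i-\sum_{i\le a_j}\zeta_i\Big].$$
Together with (7), this gives for $0<\eta\le1/2$
$$(1-\eta)D_j(b_j)\le\max_b\big\{w_j(b)-\tfrac\eta2\delta_j^2|b-a_j|\big\}+2\eta\lambda.$$

A Gaussian random walk from $0$ with step variance $\omega$ and drift $-\mu<0$ ever exceeds $x$ with probability at most $e^{-2\mu x/\omega}$. So its maximum has mean at most $\omega/(2\mu)$. Here this is $4s^2/\eta$ on each side of $a_j$. Thus $\mathbb E(D_j(b_j))_+\le16s^2/\eta+4\eta\lambda$. Take $\eta=\min(1/2,s/\sqrt\lambda)$ and $H=\sum_j(D_j(b_j))_+$. ∎

**Lemma 4 (size and loss of the pilot).** *We have $\mathbb Em\le48ke^{\ell_k}\sqrt\lambda$. Moreover, there is a random variable $\chi$ with $\mathbb E\chi^2\le2\mathbb Em$ and*
$$\|\Pi U-f\|^2\le\|\theta-f\|^2+2s^2(m+\chi).$$

*Proof.* For Lipschitz $h:\mathbb R^n\to\mathbb R^n$, the variable $\chi=\langle\zeta,h(\zeta)\rangle-\operatorname{div}h(\zeta)$ satisfies
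$$\mathbb E\chi=0,\qquad\mathbb E\chi^2=\mathbb E\|h\|^2+\mathbb E\operatorname{tr}((\nabla h)^2).$$
These are Stein's formula and its second-order version [BZ, Theorem 2.1].

Take $h=(\Pi U-g)/s$. Almost everywhere, $\nabla h$ is the orthogonal projection onto the vectors constant on the pieces of $\Pi U$, which has rank $m$ [MW]. So $\langle\zeta,h\rangle=m+\chi$. Convex projections are firmly nonexpansive, so $\|h\|^2\le\langle\zeta,h\rangle$. Therefore $\mathbb E\|h\|^2\le\mathbb Em$ and $\mathbb E\chi^2\le2\mathbb Em$.

The loss bound follows by expanding $\|U-\Pi U\|^2\le\|U-g\|^2$ and using $\|g-f\|\le\|\theta-f\|$.

By Lemma 1, (4) and Lemma 2,
$$s\,\mathbb Em=\mathbb E\langle\zeta,\Pi U-\theta\rangle\le\mathbb E\big[\sqrt{\Sigma(\zeta)}\,(s\|h\|+\|g-\theta\|)\big]\le\sqrt{8N}\big(s\sqrt{\mathbb Em}+\sqrt{2\lambda N}\big).$$
Hence $\mathbb Em\le8N+8N\sqrt\lambda$. Now use (3). ∎

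### 3.2 The estimator

We split the data by auxiliary randomization, as in [Ne]. Let $W_t=tX+B_t^\circ$ for $0\le t\le1$, where $B^\circ$ is an independent standard Brownian bridge in $\mathbb R^n$. Then $W_t-tf$ is a standard Brownian motion. Let $(\mathcal F_t)$ be its filtration.

**Step 1: knots.** For $j\ge2$, let $U_j=2^jW_{2^{-j}}\sim\mathcal N(f,2^jI)$. Let $K_j$ be the knot set of $\Pi U_j$, and let $m_j=|K_j|+1$. Let $J$ be the largest $j\ge3$ with $\ell_{m_j}\ge8^j$, and set $J=2$ if there is none.

Then $\varepsilon=2^{-J}$ takes finitely many values. It is a stopping time, because $\{J=j\}$ depends only on the $U_i$ with $i\ge j$.

**Step 2: prior.** Let $V=(W_{2\varepsilon}-W_\varepsilon)/\varepsilon$. For $S\subseteq K_J$, let $P_S$ be the orthogonal projection onto the $|S|$-dimensional space of vectors with sum zero and all knots in $S$. Define
$$\nu=\sum_{S\subseteq K_J}\pi(S)\,\mathcal N(P_SV,\varepsilon^{-1}P_S),\qquad\pi(S)\propto2^{-|S|}\binom{m_J-1}{|S|}^{-1}.$$

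**Step 3: averaging.** Let $T=1-2\varepsilon$ and $W'_t=W_{2\varepsilon+t}-W_{2\varepsilon}$. Put
$$\hat u_t=\frac{\int u\,e^{\langle u,W'_t\rangle-t\|u\|^2/2}\,\nu(du)}{\int e^{\langle u,W'_t\rangle-t\|u\|^2/2}\,\nu(du)},\qquad\hat f=\bar X\mathbf 1+\frac1T\int_0^T\hat u_t\,dt.$$

By Jensen's inequality, the nonrandomized estimator $\mathbb E[\hat f\mid X]$ has no larger risk than $\hat f$.

Step 3 is a continuous-time form of the progressive mixture rule of Barron, Catoni and Yang (see [C]). The next proof uses the known identity between mismatched estimation error and relative entropy [V], which we rederive.

Write $f^\circ=f-\bar f\mathbf 1$. Then $\|f^\circ-P_Sf\|$ is the distance from $f$ to the space of vectors with all knots in $S$.

**Lemma 5.** *With $\Gamma(a)=2\log\binom{m_J-1}{a}+(2a+2+aJ)\log2$,*
$$\mathbb E\|\hat f-f\|^2\le1+\mathbb E\min_{S\subseteq K_J}\big\{\|f^\circ-P_Sf\|^2+(1+4\varepsilon)\Gamma(|S|)\big\}.$$

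*Proof.* By orthogonality and convexity,
$$\|\hat f-f\|^2\le n\bar Z^2+\frac1T\int_0^T\|\hat u_t-f^\circ\|^2dt,\qquad \mathbb E\,n\bar Z^2=1.$$
Condition on $\mathcal F_{2\varepsilon}$. Then $B_t=W'_t-tf$ is a standard Brownian motion. Let
$$L_t=\int\exp\big(\langle u-f^\circ,B_t\rangle-t\|u-f^\circ\|^2/2\big)\,\nu(du).$$
Itô's formula gives
$$d\log L_t=\langle\hat u_t-f^\circ,dB_t\rangle-\tfrac12\|\hat u_t-f^\circ\|^2dt.$$
The vector $\hat u_t$ is a convex combination of the vectors $P_S(\varepsilon V+W'_t)/(\varepsilon+t)$, so the stochastic integral is a square-integrable martingale. Hence
$$\mathbb E\Big[\int_0^T\|\hat u_t-f^\circ\|^2dt\ \Big|\ \mathcal F_{2\varepsilon}\Big]=-2\,\mathbb E[\log L_T\mid\mathcal F_{2\varepsilon}].$$

Take any $\mathcal F_\varepsilon$-measurable $S\subseteq K_J$, put $a=|S|$, and keep only the $S$-component of $\nu$ in $L_T$. The right side is then at most $2\log(1/\pi(S))+2\,\mathrm{KL}$, where, on $\mathbf 1^\perp$,
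$$\mathrm{KL}=\mathrm{KL}\big(\mathcal N(f^\circ,I/T)\,\big\|\,\mathcal N(P_SV,I/T+P_S/\varepsilon)\big).$$
Explicitly,
$$2\,\mathrm{KL}=T\|f^\circ-P_Sf\|^2+a\log\Big(1+\frac T\varepsilon\Big)+\frac{a/T+\|P_S(V-f)\|^2}{1/T+1/\varepsilon}-a.$$
Given $\mathcal F_\varepsilon$, we have $V\sim\mathcal N(f,I/\varepsilon)$, so the last two terms cancel in expectation. To finish, use $1+T/\varepsilon\le2^J$, $1/T\le1+4\varepsilon$, and $1/\pi(S)\le2^{a+1}\binom{m_J-1}{a}$. ∎

### 3.3 The risk bound

Let $C_0\ge2$ be chosen at the end. The constants $C$ below do not depend on it. Put $\lambda_k=2\ell_k+C_0\ell_k^{2/3}$.

The sequence $\lambda_k$ decreases. Since $k\ell_k$ increases, so do $(k-1)\ell_k$ and $(k-1)\lambda_k$. Let $\theta$ minimize $\|\vartheta-f\|^2+(k(\vartheta)-1)\lambda_{k(\vartheta)}$ over $\mathcal M$. Write
$$k=k(\theta),\qquad q=k-1,\qquad\ell=\ell_k,\qquad\lambda=\lambda_k\le2C_0\ell.$$
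The monotonicity properties just noted imply that $\theta$ is $\lambda$-stable.

Let $\mathcal E$ be the minimum in Lemma 5 minus $\|\theta-f\|^2$. It suffices to prove $\mathbb E\mathcal E\le q\lambda+3$. If $k=1$, then $S=\emptyset$ gives $\mathcal E\le4\log2<3$. So assume $k\ge2$, and let
$$\mathcal J=\{j\ge2:8^j\le64\ell\}.$$

**The event $J\in\mathcal J$.** Let $H_j$ be given by Lemma 3 for $U_j$. Since $2^j\le4\ell^{1/3}$ on $\mathcal J$,
$$\sum_{j\in\mathcal J}\mathbb EH_j\le Cq(\ell^{1/3}+\ell^{1/6}\sqrt\lambda)\le C\sqrt{C_0}\,q\ell^{2/3}.$$
Put $Q=\big(\log(1+\sum_{j\in\mathcal J}m_j/q)-\ell\big)_+$. Lemma 4 gives $\mathbb Ee^Q\le C\sqrt{C_0}\,\ell$, so $\mathbb EQ\le\log(C\sqrt{C_0}\,\ell)$.

For $a\le q$ we have $\binom{m-1}a\le\binom{m+q}q\le(e(1+m/q))^q$. Choosing $S$ from Lemma 3, we obtain on this event
$$\mathcal E\le2q\ell+8q\ell\varepsilon+4qQ+Cq\log(2\ell)+\sum_{j\in\mathcal J}H_j.$$

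We claim that $\mathbb E\varepsilon\le C\sqrt{C_0}\,\ell^{-1/3}$. This is trivial if $\ell<1024$. Otherwise let $j_0\ge3$ be the largest integer with $8^{j_0}\le\ell/2$, so that $2^{-j_0}\le C\ell^{-1/3}$. If $J<j_0$, then $\ell_{m_{j_0}}<\ell/2$, which means $m_{j_0}>k\exp(e^\ell-e^{\ell/2})$. By Lemma 4 and Markov's inequality, this has probability at most
$$48\sqrt\lambda\,\exp(\ell+e^{\ell/2}-e^\ell)\le C\sqrt{C_0}\,\ell^{-1/3}.$$
The claim follows. Therefore
$$\mathbb E[\mathcal E;\,J\in\mathcal J]\le2q\ell+C\sqrt{C_0}\,q\ell^{2/3}.\tag{8}$$

**The event $J=j\notin\mathcal J$.** Here $8^j>64\ell$ and $j\ge3$. The stopping rule gives
$$1\le m_j\le k\exp(e^\ell-e^{8^j})\le ke^{-8^j}.$$
In particular, the event is empty unless $k\ge e^{8^j}$. For such $j$, the variable $\chi_j$ of Lemma 4 satisfies
$$\mathbb E|\chi_j|\le C\sqrt{ke^\ell}\,\lambda^{1/4}\le CC_0^{1/4}ke^{-8^j/4}.$$
Taking $S=K_j$ and using Lemma 4 gives $\mathcal E\le C2^j(m_j+|\chi_j|)$ on this event. Summing over $j$,
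$$\mathbb E[\mathcal E;\,J\notin\mathcal J]\le CC_0^{1/4}k.\tag{9}$$

By (8) and (9), $\mathbb E\mathcal E\le q(2\ell+C\sqrt{C_0}\,\ell^{2/3})$. This is at most $q\lambda$ once $C_0\ge C^2$. ∎

## 4. Proof of Theorem 1(b)

We combine the geometric scales of [GHZ] with the near-threshold spike prior of [DJHS]. Many jumps share each block, so almost every jump contributes the full cost $2\ell_k$.

We may assume that $\ell=\ell_k$ is large, since otherwise the bound is trivial for large $C_1$. Put
$$h=\lceil\ell\rceil,\qquad M=\Big\lfloor\frac{\log\lfloor n/k\rfloor}{2h\log h}\Big\rfloor,\qquad x=\sqrt{2\log\ell},\qquad\alpha=\sqrt{2\log M}-x.$$
Then $\log M=\ell-O(\log\ell)$. So $\alpha>0$ and $\alpha^2\ge2\ell-C\sqrt{\ell\log\ell}$.

**The prior.** Let $b=\lceil k/(h+1)\rceil$, and write $k=\sum_{i=1}^b(h_i+1)$ with $0\le h_i\le h$. Split $\{1,\dots,n\}$ into $b$ consecutive blocks, each of length at least $\lfloor n/k\rfloor\ge h^{2hM}$.

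For $1\le r\le hM$, let $u_{i,r}$ be the indicator of the last $h^{2r}$ points of block $i$, normalized to unit length. For $1\le j\le h_i$, draw $r_{ij}$ independently and uniformly from $G_j=\{(j-1)M+1,\dots,jM\}$. On block $i$, set
$$f=(i-1)h\alpha+\alpha\sum_{j\le h_i}u_{i,r_{ij}}.$$
Then $f\in\mathcal M_k$. The number of pairs $(i,j)$ is $k-b\ge(k-1)(1-1/\ell)$.

**Reduction to one jump.** Let $e_{i,r}$ be the normalized indicator of the last $h^{2r}$ points of block $i$ with the last $h^{2r-2}$ removed. These vectors are orthonormal, and
$$\langle u_{i,r'},e_{i,r}\rangle=\sqrt{1-h^{-2}}\;h^{-(r'-r)}\,\mathbf 1\{r'\ge r\}.$$
The spaces $E_{ij}=\operatorname{span}\{e_{i,r}:r\in G_j\}$ are mutually orthogonal. So the Bayes risk is at least the sum of the Bayes risks for the projections of $f$ onto them.

Fix $(i,j)$ and reveal all the other random indices, which can only decrease the risk. Dropping the subscript $i$, we observe $\alpha u_r+Z$ with $r$ uniform on $G_j$. Let $(w_{r'})$ be the posterior probabilities. At the true $r$, the error of the posterior mean along $e_r$ is
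$$\alpha\sqrt{1-h^{-2}}\Big(1-\sum_{r'\ge r}w_{r'}h^{-(r'-r)}\Big)\ge\alpha\sqrt{1-h^{-2}}\,(1-h^{-1})(1-w_r).\tag{10}$$

**The posterior misses the true index.** The likelihood ratio of $\mathcal N(\alpha u_r,I)$ to $\mathcal N(0,I)$ exceeds $e^{\alpha^2/2+\alpha x}=Me^{-x^2/2}$ with probability at most $e^{-x^2/2}$ under the former law. Changing measure to $\mathcal N(0,I)$ on the complementary event,
$$\frac1M\sum_r\mathbb E_rw_r\le e^{-x^2/2}+e^{-x^2/2}\,\mathbb E_0\sum_rw_r=\frac2\ell.$$
By (10) and Jensen's inequality, each pair $(i,j)$ contributes at least $\alpha^2(1-C/\ell)$. Summing over the pairs proves (b). ∎

## 5. Proof of Theorem 2

The function $p$ is increasing, and $k\le p(k)$ and $p(n)\le2n$. Since $\ell_k$ decreases,
$$p(k'')\le p(k)+p(k')\ \ \text{if }k''\le k+k'-1,\qquad p(k')-p(k)\le2\ell_k(k'-k)_+.\tag{11}$$

**Lemma 6.** *Assume (N), and fix $\theta\in\mathcal M$ with $k$ pieces. There is a random variable $\Xi\ge0$ with $\mathbb E\Xi\le Ck$ such that $\Sigma(Z)\le16\ell_kN+\Xi$ and, for all $\vartheta\in\mathcal M$,*
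$$\langle Z,\vartheta-\theta\rangle^2\le\|\vartheta-\theta\|^2\,\big(64p(k)+64p(k(\vartheta))+\Xi\big).$$

*Proof.* Put $\ell=\ell_k$ and $\Xi=n\bar Z^2+\sum_c(\xi_c(Z)^2-16\ell)_+$. The bound on $\Sigma(Z)$ is immediate.

For a class $c$ of rank $r$, write $Z=Z'+Z''$, where $Z_i'$ is the centered version of $Z_i\mathbf 1\{Z_i^2\le2^{\lfloor r/2\rfloor}\}$. By (4), $\mathbb E\xi_c(Z'')^2\le8t_{\lfloor r/2\rfloor}$. Since $|Z_i'|\le2\cdot2^{r/4}$, the maximal form of Bernstein's inequality gives
$$\mathbb P(\xi_c(Z')>x)\le2\exp\Big(-\frac{x^2}{4+\frac43\,2^{-r/4}x}\Big)\le2e^{-x^2/8}+2e^{-(3/8)2^{r/4}x}.$$
Integrating, $\mathbb E(\xi_c(Z')^2-8\ell)_+\le16e^{-\ell}+C2^{-r/2}$. Consequently
$$\mathbb E(\xi_c(Z)^2-16\ell)_+\le32e^{-\ell}+C2^{-r/2}+16t_{\lfloor r/2\rfloor}.$$
Each piece has at most four classes of each rank. So (3) and (N) give $\mathbb E\Xi\le Ck$.

Let $k'=\max(k,k(\vartheta))$. If $k'=1$, then $\vartheta-\theta$ is constant and the term $n\bar Z^2$ suffices. Otherwise, by Lemma 1, it is enough to show $\min(2k',N)\,\ell\le4k'\ell_{k'}$. Put $L=e^\ell$.

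- If $k'/k\le e^{L/2}$, then $\ell\le\ell_{k'}+\log2\le2\ell_{k'}$.
- If $k'/k>e^{L/2}$, then $N\ell\le3kL\log L\le3ke^{L/2}\le3k'$. ∎

For $\Lambda>0$, let $\theta$ minimize $\|\vartheta-f\|^2+\Lambda p(k(\vartheta))$ over $\mathcal M$. Put
$$k=k(\theta),\qquad\Delta(\vartheta)=\|\vartheta-f\|^2-\|\theta-f\|^2.$$

The lower bound for selectors in [RT] concerns a finite dictionary, which need not contain midpoints. Our family contains midpoints at a subadditive cost. Convexity along segments is also the idea behind Audibert's star algorithm [A], but here it enters only the analysis.

**Lemma 7.** *Let $0<\eta\le1/8$ and $\tau\ge128/\eta+2\eta\Lambda$. Suppose $\vartheta\in\mathcal M$ and $y\ge0$ satisfy*
$$\|X-\vartheta\|^2+\tau p(k(\vartheta))\le\|X-\theta\|^2+y.$$
*Then $\Delta(\vartheta)\le\frac87(y+\Psi)$, where $\Psi=\frac2\eta(64p(k)+\Xi)$ satisfies $\mathbb E\Psi\le Cp(k)/\eta$.*

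*Proof.* Put $v=\vartheta-\theta$ and $p'=p(k(\vartheta))$. The midpoint $\theta+v/2$ has at most $k+k(\vartheta)-1$ pieces. By (11) and the minimality of $\theta$,
$$0\le\Delta(\theta+v/2)+\Lambda p'=\tfrac12\Delta(\vartheta)-\tfrac14\|v\|^2+\Lambda p'.$$
The hypothesis says $\Delta(\vartheta)\le2\langle Z,v\rangle+y-\tau p'$. Add $2\eta$ times the first inequality, then apply Lemma 6:
$$\begin{aligned}(1-\eta)\Delta(\vartheta)&\le2\langle Z,v\rangle-\tfrac\eta2\|v\|^2+y+(2\eta\Lambda-\tau)p'\\&\le\tfrac2\eta\big(64p(k)+64p'+\Xi\big)+y+(2\eta\Lambda-\tau)p'\ \le\ y+\Psi.\qquad∎\end{aligned}$$

To prove Theorem 2, take $\Lambda=2\tau$, $\eta=1/8$, $\vartheta=\hat\theta_\tau$ and $y=\tau p(k)$. The lemma applies when $\tau\ge2048$, and gives $\mathbb E\Delta(\hat\theta_\tau)\le\frac87(\tau+C)p(k)$. For $\tau\ge C_\kappa$ this is at most $\Lambda p(k)$, as required. ∎

## 6. Proof of Theorem 3

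Use the notation of Section 5 with
$$\Lambda=A^{3/2},\qquad\eta=A^{-3/4},\qquad\tau_0=128/\eta+2\eta\Lambda=130A^{3/4}.$$
The constants $C$ do not depend on $A$. Let $c=1/(16\kappa)$, and take $A$ so large that $\eta\le1/8$ and $cA\ge\tau_0$. We must show $\mathbb E\Delta(\tilde\theta)\le\Lambda p(k)$.

Write
$$Y=\Pi X,\quad\rho=\|X-Y\|,\quad\hat\theta=\hat\theta_{\hat\tau},\quad R=X-\hat\theta,\quad G=\|R\|^2-\rho^2,\quad\gamma=G/\|R\|^2,$$
with $\gamma=0$ if $R=0$. Then $G\ge\|\hat\theta-Y\|^2$ and $0\le\gamma\le1$. The estimator $\tilde\theta=\hat\theta+\gamma R$ is a James–Stein shrinkage of $X$ toward $\hat\theta$. Expanding squares,
$$\Delta(\tilde\theta)-\Delta(\hat\theta)=2\gamma\langle Z,R\rangle-(2-\gamma)G.\tag{12}$$
Substituting $R=Z-(\hat\theta-f)$ and $\rho^2=\|Z-(Y-f)\|^2$, this becomes
$$\Delta(\tilde\theta)-\Delta(\hat\theta)=\gamma\big[-G-2\|Y-f\|^2+4\langle Z,Y-f\rangle-2\langle Z,\hat\theta-f\rangle\big].\tag{13}$$

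### Preliminary estimates

Let $z=\langle Z,\theta-f\rangle/\|\theta-f\|$, with $z=0$ if $\theta=f$. Define
$$\Omega=\sqrt\Lambda\,(\ell_kN+\Xi+z^2),\qquad\Omega_*=\min(\Omega,\Omega^2/n).$$
By (3), $\ell_kN\le Ck^{7/8}n^{1/8}$. Also $\min(x,x^2/n)\le x^{8/7}n^{-1/7}$. Considering which of $\ell_kN$ and $\Xi+z^2$ is larger, we get $\Omega_*\le C\Lambda^{4/7}k+2\sqrt\Lambda(\Xi+z^2)$. Hence
$$\mathbb E\Omega_*\le CA^{6/7}k.\tag{14}$$

By (11), $\theta$ is $2\Lambda\ell_k$-stable. So Lemma 2 gives $\|g-\theta\|^2\le4\Lambda\ell_kN$. For $\vartheta\in\mathcal M$, (2) shows that $\|\vartheta-\theta\|$ and $\|\theta-f\|$ are both at most $\|\vartheta-f\|+\|g-\theta\|$. Lemmas 1 and 6 then give
$$|\langle Z,\vartheta-f\rangle|\le\big(\sqrt{\Sigma(Z)}+|z|\big)\big(\|\vartheta-f\|+\|g-\theta\|\big)\le\tfrac18\|\vartheta-f\|^2+C\Omega.\tag{15}$$

Finally, $t_r$ is nonincreasing, so $t_r\le\kappa/(r+1)$. For $r=\lceil2\kappa^2\rceil$, the sum $\sum_iZ_i^2\mathbf 1\{Z_i^2\le2^r\}$ has mean at least $n/(2\kappa)=8cn$ and variance at most $Cn$. By Chebyshev's inequality,
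$$\mathbb P(\|Z\|^2<4cn)\le C/n.\tag{16}$$

We now bound $\Delta(\tilde\theta)$ on three events that partition the sample space.

### Case 1: $cn\le\rho^2\le100\|Z\|^2$

Here $\tau_0\le\hat\tau\le100A\|Z\|^2/n$. Lemma 7 holds pointwise in $Z$, so it gives $\Delta(\hat\theta)\le\frac87(\hat\tau p(k)+\Psi)$.

Insert (15) into (13), and use $\|\hat\theta-f\|^2\le2G+2\|Y-f\|^2$. This yields
$$\Delta(\tilde\theta)-\Delta(\hat\theta)\le\gamma\,(C\Omega-G/2).$$
The right side is positive only if $G\le2C\Omega$. Since $\gamma\le\min(1,G/(cn))$, it is at most a constant multiple of $\Omega_*$. By (14), this case contributes at most $CAp(k)$ to $\mathbb E\Delta(\tilde\theta)$.

### Case 2: $\rho^2\ge cn$ and $\rho>10\|Z\|$

If $\gamma\ge1/2$, then $\|X-\tilde\theta\|^2=(1-\gamma)\rho^2\le\rho^2/2$. Hence
$$\|\tilde\theta-f\|\le0.9\rho\le\|X-\theta\|-\|Z\|\le\|\theta-f\|,$$
so $\Delta(\tilde\theta)\le0$.

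If $\gamma<1/2$, then (12) and $\|Z\|\le\|R\|/10$ give $\Delta(\tilde\theta)\le\Delta(\hat\theta)-1.3\,G$. Moreover,
$$\|X-\hat\theta\|^2+\tau_0\,p(k(\hat\theta))\le\|X-\theta\|^2+G+\tau_0\,p(k).$$
For $k(\hat\theta)\ge k$, this follows from the definition of $\hat\theta$ and $\hat\tau\ge\tau_0$. For $k(\hat\theta)<k$, it follows from $\rho\le\|X-\theta\|$. Since $8/7<1.3$, Lemma 7 gives $\Delta(\tilde\theta)\le\frac87(\tau_0p(k)+\Psi)$.

This case also contributes at most $CAp(k)$.

### Case 3: $\rho^2<cn$

Here $\hat\tau\le A$. Put $e=\|\hat\theta-f\|^2-\|g-f\|^2$, so that $\|\hat\theta-g\|^2\le e$ by (2). Comparing the penalized criterion at $\hat\theta$ and at $g$ gives $e\le2\|Z\|\sqrt e+2A\rho^2$. Hence $\sqrt e\le2\|Z\|+\sqrt{2A}\,\rho$.

If $\Delta(\hat\theta)>0$, then (2) also gives $\|\theta-g\|^2\le e$. Comparing the criterion at $\hat\theta$ and at $\theta$ then gives $\Delta(\hat\theta)\le Ap(k)+4\|Z\|\sqrt e$. By convexity, $\Delta(\tilde\theta)\le\max(\Delta(\hat\theta),\|Z\|^2)$. So throughout this case,
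$$\Delta(\tilde\theta)\le Ap(k)+C\sqrt A\,(\|Z\|^2+\rho^2).\tag{17}$$

On $\{\|Z\|^2<4cn\}$, the last term contributes at most $C\sqrt A$ in expectation, by (16).

On the complement, $\rho\le\|Z\|/2$ and hence $\|Y-f\|\le\frac32\|Z\|$. Then (15) gives
$$\tfrac12\|Z\|^2\le\|Z\|^2-\langle Z,X-Y\rangle=\langle Z,Y-f\rangle\le\tfrac9{32}\|Z\|^2+C\Omega.$$
Therefore $4cn\le\|Z\|^2\le C\Omega$, which implies $\|Z\|^2\le C\Omega_*$. By (14) and (17), this case contributes at most $CA^{19/14}p(k)$.

Adding the three cases, $\mathbb E\Delta(\tilde\theta)\le CA^{19/14}p(k)$. Since $19/14<3/2$, this is at most $\Lambda p(k)$ for all sufficiently large $A$. ∎
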